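\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}

\begin{document}
\title{Free Lie subalgebras of automata algebras by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belov and Mikhailov that the
Lie algebra generated by the letters of an automata algebra of
exponential growth has a free subalgebra of rank two. Their analysis
of periodic words and period switching is replaced by one estimate:
proper powers are too rare to account for the growth of the algebra.
For their Lie algebras and groups close to nilpotent, we exhibit
explicit pairs of commutators which generate free subalgebras and
free subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $\Phi$ with identity. For an
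associative $\Phi$-algebra $A$ with chosen generators
$X=\{x_1,\dots,x_s\}$, write $A^\sim$ for the Lie algebra which $X$
generates in $A$ under the bracket $[f,g]=fg-gf$. We take $A$ to have
a unit, since adjoining one does not change $A^\sim$.

Say that a commutator in the generators has a \emph{repetition} if
some generator enters it more than once. For $n\ge1$, let $L_{n+2}$
be the Lie algebra on $x_1,\dots,x_{n+2}$ defined by the vanishing of
all commutators of length at most $n$ with a repetition. Let
$G_{n+2}$ be the group on $y_1,\dots,y_{n+2}$ whose relators are the
left-normalized commutators of lengths $3,\dots,n$ with a repetition.
Solving a problem of Gromov, Belov and Mikhailov \cite{BM} proved the
following.

\begin{theorem}\label{lie}
The Lie algebra $L_{n+2}$ has a free subalgebra of rank two.
\end{theorem}

\begin{theorem}\label{group}
The group $G_{n+2}$ has a free subgroup of rank two.
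\end{theorem}

Behind both statements is a result on \emph{monomial} algebras, that
is, quotients $A$ of the free algebra $\Phi\langle X\rangle$ by
ideals generated by words. The words which are nonzero in $A$ form a
$\Phi$-basis of $A$. Let $V(n)$ be the number of those of length at
most $n$, and put
$$
\lambda=\limsup_{n\to\infty}V(n)^{1/n}\le s.
$$
The algebra has \emph{exponential growth} if $\lambda>1$. It is an
\emph{automata algebra} if its nonzero words are exactly the words
accepted by some finite automaton. Our purpose is to simplify the
proof of the main theorem of \cite{BM}:

\begin{theorem}\label{main}
If $A$ is an automata algebra of exponential growth, then $A^\sim$
has a free Lie subalgebra of rank two.
\end{theorem}

The proof in \cite{BM} quotes the criterion that exponential growth
forces two cycles $u,v$ of the automaton through a common vertex. Its
longest part shows, by the overlapping lemma and a study of period
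switching, that suitable words $u^kv^l$ are not proper powers and are
pairwise non-conjugate. These words are rotated into regular words,
two of which must start at the same vertex, and the Hall--Shirshov
basis gives freeness.

We keep from \cite{BM} the rotation, the pigeonhole argument on
vertices and the use of leading words. The difference is that we
count the required words instead of constructing them. The words
written on closed paths have growth rate $\lambda$, while the proper
powers among them have growth rate at most $\sqrt\lambda$. This
removes both the two-cycle criterion and the theory of overlaps and
period switching. It also produces words of \emph{equal length}, for
which freeness is immediate, so no basis of the free Lie algebra is
needed. The only result quoted in the proof of Theorem \ref{main} is
Witt's theorem, valid over any $\Phi$
\cite[Ch.~II, \S3, Theorem~1]{Bou}:
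\emph{the Lie subalgebra of $\Phi\langle t_1,\dots,t_r\rangle$
generated by $t_1,\dots,t_r$ is free on these elements.}

The two ingredients, which we prove in full, have classical sources.
The count is a form of the fact that the periodic points of a sofic
shift grow at the rate given by its entropy; see \cite[\S4.3]{LM}.
Lemma \ref{rotate} goes back to Shirshov \cite{Sh} and to Chen, Fox
and Lyndon \cite{CFL}. We prove it by merging neighbouring factors of
a circular word, as in Melan\c con's algorithm \cite{Me}, using a
numerical form of Ufnarovskij's order on words \cite{Uf}.

\section{Leading words and Lie brackets}

The length of a word $u$ is written $|u|$. The words $pq$ and $qp$
are \emph{conjugate}. A nonempty word is \emph{primitive} if it is
not a proper power $z^k$, $k\ge2$. A conjugate of a proper power is a
proper power. Two commuting words are powers of one word: if $pq=qp$
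and $0<|p|\le|q|$, then $q=pq'$ with $pq'=q'p$, and induction
applies.

Order the words of each given length lexicographically, with
$x_1\succ\dots\succ x_s$. An element $f\in\Phi\langle X\rangle$ has
\emph{leading word} $u$ if $f-u$ is a linear combination of words of
length $|u|$ smaller than $u$. If $f,g$ have leading words $u,v$,
then $fg$ has leading word $uv$. Consequently,
\begin{equation}\label{bracket}
uv\succ vu\quad\Longrightarrow\quad [f,g]\text{ has leading word }uv.
\end{equation}
Call $u$ a \emph{Lie word} if it is the leading word of a Lie
polynomial, that is, of an element of $\Phi\langle X\rangle^\sim$.
Every letter is a Lie word.

\begin{lemma}\label{rotate}
Every primitive word $w$ is conjugate to a Lie word.
\end{lemma}

\begin{proof}
Regard $x_i$ as the digit $s-i$ in base $b=s+1$. For a nonempty word
$u$, let $N(u)$ be the integer it represents, and put
$\rho(u)=N(u)/(b^{|u|}-1)$. Since $N(uv)=N(u)b^{|v|}+N(v)$, we have
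$$
N(uv)-N(vu)=(b^{|u|}-1)(b^{|v|}-1)\bigl(\rho(u)-\rho(v)\bigr).
$$
Thus $\rho(u)>\rho(v)$ gives $uv\succ vu$, and $\rho(u)=\rho(v)$
gives $uv=vu$.

Among all factorizations $u_1\cdots u_m$ of conjugates of $w$ into
Lie words, choose one with $m$ least. Suppose that $m\ge2$, and read
indices modulo $m$. If $\rho(u_i)>\rho(u_{i+1})$, then $u_iu_{i+1}$
is a Lie word by \eqref{bracket}, and the conjugate starting with
$u_i$ is a product of $m-1$ Lie words. This is impossible, so
$$
\rho(u_1)\le\rho(u_2)\le\dots\le\rho(u_m)\le\rho(u_1).
$$
All these numbers are therefore equal, and $u_1$ commutes with
$u_2\cdots u_m$. Hence $u_1\cdots u_m$ is a proper power, and so is
$w$. This contradiction shows that $m=1$.
\end{proof}

\begin{lemma}\label{free}
Let $A$ be a monomial algebra. Let $f_1,\dots,f_r$ be Lie polynomials
whose leading words $u_1,\dots,u_r$ are distinct and of equal length,
and suppose that every product $u_{i_1}\cdots u_{i_k}$ is nonzero in
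$A$. Then the images of the $f_i$ freely generate a free associative
subalgebra of $A$ and a free Lie subalgebra of $A^\sim$.
\end{lemma}

\begin{proof}
The product $f_{i_1}\cdots f_{i_k}$ has leading word
$u_{i_1}\cdots u_{i_k}$. Different sequences of indices give
different leading words, because the $u_i$ are distinct and of equal
length. In a linear combination of such products with nonzero
coefficients, take the greatest of the longest leading words. It
occurs in no other product of the combination, and it belongs to the
basis of $A$. So the combination is nonzero in $A$. This proves the
first assertion, and Witt's theorem gives the second.
\end{proof}

\section{Closed words in automata algebras}

\subsection{The graph of the algebra}

Let $A$ be an automata algebra. Take a finite automaton, with edges
marked by letters, which accepts its nonzero words. Discard the
vertices which lie on no path from the initial vertex to a final one.
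Let $\Gamma$ be the remaining graph and $d$ its number of vertices.
The words written on paths of $\Gamma$ are the subwords of accepted
words, so they are exactly the nonzero words of $A$.

A word is \emph{closed at} a vertex if it is written on a path from
that vertex to itself, and \emph{closed} if it is closed at some
vertex. A conjugate of a closed word is closed: go around the same
path from another starting point. Let $P(n)$ be the number of
primitive closed words of length $n$.

\begin{mainlemma}
If $\lambda>1$, then $\limsup_{n\to\infty}P(n)^{1/n}=\lambda$.
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{main}, assuming the Main Lemma]
Choose $n$ with $P(n)>dn$. A word of length $n$ has at most $n$
conjugates, so there are $d+1$ pairwise non-conjugate primitive
closed words of length $n$. By Lemma \ref{rotate}, after passing to
conjugates we may assume that they are Lie words. Two of them are
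closed at the same vertex. Every product of copies of these two words
is written on a path of $\Gamma$, hence is nonzero in $A$. Now apply
Lemma \ref{free}.
\end{proof}

\subsection{Proof of the Main Lemma}

Since $P(n)\le V(n)$, the upper limit is at most $\lambda$. Suppose
that it is smaller, and choose $\mu$ with
$$
\max\Bigl\{\limsup_{n\to\infty}P(n)^{1/n},\ \sqrt\lambda\Bigr\}
<\mu<\lambda .
$$
Call a word a \emph{block} if it is closed or has length at most $1$.
A closed proper power $z^k$ of given length $n$ is determined by $z$,
which is a nonzero word of length at most $n/2$. So for $n\ge2$ there
are at most $P(n)+V(\lfloor n/2\rfloor)$ blocks of length $n$. By the
choice of $\mu$, there is a constant $C$ such that, for every
$n\ge0$, at most $C\mu^n$ blocks have length $n$.

Every nonzero word is a product of $2d$ blocks, some possibly empty.
Indeed, take a path on which it is written. Cut off the part up to
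the last visit to the starting vertex, and then one more edge if any
remains. This removes two blocks, and the rest of the path avoids
that vertex. After at most $d$ such steps nothing is left.

For a word of length at most $n$, the lengths of the $2d$ blocks can
be chosen in at most $(n+1)^{2d}$ ways. As $\mu>1$, each choice
yields at most $C^{2d}\mu^n$ words. Thus
$$
V(n)\le (n+1)^{2d}\,C^{2d}\mu^n ,
$$
and $\lambda\le\mu$, a contradiction. This proves the Main Lemma, and
with it Theorem \ref{main}. \qed

\medskip
\noindent{\bf Remark.} The same pigeonhole argument gives at least
$P(n)/(dn)$ Lie words of length $n$ closed at one vertex. So whenever
$1<\mu<\lambda$, there are infinitely many $n$ for which $A^\sim$ has
a free subalgebra with at least $\mu^n$ free generators, all
homogeneous of degree $n$.

\section{Applications to Lie algebras and groups}

Theorems \ref{lie} and \ref{group} need neither the Main Lemma nor
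Lemma \ref{rotate}. Let $B$ be the monomial algebra on
$x_1,\dots,x_{n+2}$ defined by the vanishing of all words of length
at most $n+1$ with a repeated letter, and put
$$
u=x_1\cdots x_nx_{n+1},\qquad v=x_1\cdots x_nx_{n+2}.
$$
In a product of copies of $u$ and $v$, the distance between equal
letters is divisible by $n+1$, so the product is nonzero in $B$. In
\cite{BM} these products serve to establish exponential growth. But
$u$ and $v$ are already Lie words: as $x_1$ is the greatest letter,
\eqref{bracket} shows that they are the leading words of the
left-normalized commutators
$$
f=[x_1,\dots,x_n,x_{n+1}],\qquad g=[x_1,\dots,x_n,x_{n+2}].
$$
By Lemma \ref{free}, $f$ and $g$ satisfy no nontrivial associative or
Lie relation in $B$.

\begin{proof}[Proof of Theorem \ref{lie}]
A commutator of length at most $n+1$ with a repetition expands into
words which vanish in $B$. Hence $x_i\mapsto x_i$ defines a
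homomorphism $L_{n+2}\to B^\sim$. Any relation between $f$ and $g$ in
$L_{n+2}$ also holds in $B^\sim$, so $f$ and $g$ freely generate a
free subalgebra of $L_{n+2}$.
\end{proof}

For groups we pass, as in \cite{BM}, to the elements $1+x_i$. We use
the theorem of Magnus \cite{Ma}: \emph{the units $1+t_1$ and $1+t_2$
of the ring $\mathbb Z\langle\!\langle t_1,t_2\rangle\!\rangle$ of
noncommutative power series freely generate a free group.}

\begin{proof}[Proof of Theorem \ref{group}]
Take $\Phi=\mathbb Z$. In $B$ we have $x_i^2=0$, so
$(1+x_i)^{-1}=1-x_i$. The group commutator $(p,q)=p^{-1}q^{-1}pq$ of
two units satisfies
$$
(p,q)=1+p^{-1}q^{-1}[p-1,q-1].
$$
By induction, a group commutator of length $k$ in the elements
$1+x_i$ has the form $1+c+c'$. Here $c$ is the corresponding Lie
commutator in the $x_i$, and $c'$ is a combination of words of length
greater than $k$ in the letters entering that commutator. Suppose
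that $k\le n+1$ and that there is a repetition. Then fewer than $k$
letters are available, so every word in $c$ or $c'$ repeats a letter
within its first $k$ places, and $c=c'=0$. Thus $y_i\mapsto1+x_i$
defines a homomorphism from $G_{n+2}$ to the group of units of $B$.
It sends the left-normalized commutators
\begin{equation}\label{gens}
(y_1,\dots,y_n,y_{n+1}),\qquad (y_1,\dots,y_n,y_{n+2})
\end{equation}
to $\alpha=1+f+\cdots$ and $\beta=1+g+\cdots$, where the dots stand
for terms of higher degree.

Let $W$ be a nontrivial element of the free group of rank two. By
Magnus's theorem, $W(1+t_1,1+t_2)=1+h(t_1,t_2)+\cdots$, with $h$
nonzero and homogeneous of some degree $m\ge1$. Substitute
$t_1=\alpha-1$ and $t_2=\beta-1$, working in the completion of $B$
with respect to degree. The component of $W(\alpha,\beta)$ of degree
$m(n+1)$ is $h(f,g)\ne0$, so $W(\alpha,\beta)\ne1$. Hence the
elements \eqref{gens} freely generate a free subgroup of $G_{n+2}$.
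\end{proof}

\noindent{\bf Remark.} The proofs show that both pairs remain free
when all commutators of length at most $n+1$ with a repetition, with
any arrangement of brackets, are added to the relators.

\begin{thebibliography}{9}

\bibitem{BM} A.~Belov and R.~Mikhailov, \emph{Free subalgebras of Lie
algebras close to nilpotent}, Groups Geom. Dyn. \textbf{4} (2010),
15--29; arXiv:0805.0723.

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras,
Chapters 1--3}, Springer, 1989.

\bibitem{CFL} K.-T.~Chen, R.~H.~Fox and R.~C.~Lyndon, \emph{Free
differential calculus, IV. The quotient groups of the lower central
series}, Ann. of Math. \textbf{68} (1958), 81--95.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic
Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Ma} W.~Magnus, \emph{Beziehungen zwischen Gruppen und
Idealen in einem speziellen Ring}, Math. Ann. \textbf{111} (1935),
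259--280.

\bibitem{Me} G.~Melan\c con, \emph{Combinatorics of Hall trees and
Hall words}, J. Combin. Theory Ser. A \textbf{59} (1992), 285--308.

\bibitem{Sh} A.~I.~Shirshov, \emph{On free Lie rings}, Mat. Sb.
\textbf{45(87)} (1958), 113--122.

\bibitem{Uf} V.~A.~Ufnarovskij, \emph{Combinatorial and asymptotic
methods in algebra}, in: Algebra VI, Encyclopaedia Math. Sci.
\textbf{57}, Springer, 1995, 1--196.

\end{thebibliography}

\end{document}
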